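\documentclass[a4paper,10pt]{article}
\usepackage{amsthm,amsmath,amssymb}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\bn{{\mathbf n}}
\def\bU{{\mathbf U}}
\def\bV{{\mathbf V}}
\def\cW{{\cal W}}
\def\cB{{\cal B}}
\def\cT{{\cal T}}
\def\i{{\rm i}}
\def\rk{\operatorname{rk}}
\def\pr{\operatorname{pr}}
\def\diag{\operatorname{diag}}
\def\re{\operatorname{Re}}

\newtheorem{Def}{Definition}
\newtheorem{The}{Theorem}
\newtheorem{Pro}{Proposition}
\newtheorem{Lem}{Lemma}
\newtheorem{Rem}{Remark}

\begin{document}
\title{Classification of kinks and breathers of arbitrary rank in the periodic
two dimensional Volterra system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the soliton solutions of arbitrary rank of the two dimensional
Volterra system with period $N$, extending the rank one classification of Bury,
Mikhailov and Wang. Every solution obtained from zero by rational dressing with
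simple poles is given by a positive Gram determinant, is smooth and bounded, and
corresponds to a unique reduced subspace. We prove a two-sided bound which
locates the solution on its tropical graph, and we resolve it at infinity into
breathers, fronts and periodic waves with an exponentially small error.
Breathers of rank $r$ are classified by the permutations of $N$ letters with $r$
anti-excedances, so the number of their types is an Eulerian number. Kinks are
classified by marked balanced multigraphs, which we enumerate. We also construct
solutions converging, as $N\to\infty$, to periodic lump chain solutions of the
KP-I equation.
\end{abstract}

\section{Introduction}

The dressing method \cite{ZS} yields large families of exact solutions of
integrable systems. Its formulae do not by themselves tell us which of these
solutions are different or how they behave. In this paper we answer these
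questions, for solitons of every rank, in the periodic two dimensional Volterra
system
\begin{equation}\label{vol}
\begin{array}{ll}
\phi^{(j)}_t=\theta^{(j)}_x+\theta^{(j)}\phi^{(j)}_x
-e^{2\phi^{(j-1)}}+e^{2\phi^{(j+1)}},\quad
&\phi^{(j+N)}=\phi^{(j)},\ \ \theta^{(j+N)}=\theta^{(j)},\\[2mm]
\theta^{(j+1)}-\theta^{(j)}+\phi^{(j+1)}_x+\phi^{(j)}_x=0,
&\sum_{j=1}^N\phi^{(j)}=\sum_{j=1}^N\theta^{(j)}=0.
\end{array}
\end{equation}
Here $N\ge3$ and all functions are real. Since $\phi$ determines $\theta$, we
refer to $\phi$ as the solution. The system was found by Mikhailov
\cite{M79,M81}. Its Darboux transformations were studied in \cite{MPW}, and
flows of the same kind form the constrained Toda hierarchy \cite{KZ}.

Bury, Mikhailov and Wang \cite{BMW} dressed the zero solution by matrices with
one orbit of simple poles. They obtained kinks and breathers of any rank $r$,
depending on a pole $\mu$ and a point of the real or complex Grassmannian
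${\rm Gr}(r,N)$. They classified the case $r=1$, finding $2^N-N-1$ types of
breathers, and $2^m-2$ or $3\cdot2^m-4$ types of kinks for $N=2m-1$ or $N=2m$.
For higher ranks they proposed a tropical graph. They left open the
classification of higher rank and multi-soliton solutions, and the approximation
of solutions of the Kadomtsev--Petviashvili (KP) equation for large $N$. We know
of no later solution of these problems.

The model for such a classification is the KP-II equation. Its asymptotic line
solitons were determined by Biondini and Chakravarty \cite{BC} and encoded by
permutations by Chakravarty and Kodama \cite{CK}. Kodama and Williams
\cite{KW13,KW14} identified these permutations with the labels of Postnikov's
positroid strata \cite{Pos}, and their methods have recently been extended to
the two dimensional Toda lattice and the Davey--Stewartson equation
\cite{BHPR}. We borrow from this work the rule which reads a permutation from
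dominant minors. In these theories the $\tau$-function is a Wronskian, and
regular solutions come from the totally nonnegative Grassmannian. Our
$\tau$-functions are Gram determinants. They are lattice analogues of those used
by Lester, Gelash, Zakharov and Zakharov \cite{LGZZ} for lump chains of KP-I,
where the analysis concentrates on rank one. Thus the whole Grassmannian gives
regular solutions. Moreover, for kinks the exponents come in pairs of equal
growth, and permutations no longer suffice.

Our results are as follows.
\begin{itemize}
\item The solutions obtained by dressing with any number of orbits of simple
poles are in bijection with explicit reduced subspaces (Theorem~\ref{param}).
They are bounded, and their local amplitude is comparable to the ratio of the
two largest Pl\"ucker coordinates (Theorem~\ref{ampl}).
\item Each kink or breather has a combinatorial type, which describes its
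structure at infinity and can be recovered from it. We find all types, for every
$N$, every rank and every pole (Theorem~\ref{class}).
\item We count the types (Theorems~\ref{kinks} and \ref{breathers}). With the
normalisation $|\mu|>1$, a breather of rank $r$ has $r$ outgoing elementary
breathers, and the number of types is
$\sum_{i=0}^r(-1)^i\binom{N+1}{i}(r+1-i)^N$. For $r=1$ we recover all the
numbers found in \cite{BMW}.
\end{itemize}

Section~\ref{s2} fixes the class of dressing matrices. In Section~\ref{s3} we
parametrise the resulting solutions and take the KP limit. The classification is
in Section~\ref{s4}, and the Conclusion lists what remains open.

\section{Lax representation and dressing matrices}\label{s2}

We identify vectors $\bn\in\C^N$ with $N$-periodic sequences $(n_l)$. Put
$\omega=e^{2\pi\i/N}$, $(\Delta\bn)_l=n_{l+1}$, $Q=\diag(\omega^l)$, and
$u_j=e^{\phi^{(j)}}$, $a_j=\theta^{(j)}u_j$. Let $u,a$ be the corresponding
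diagonal matrices. The Lax pair of (\ref{vol}) is $\partial_x+\bU$,
$\partial_t+\bV$, where \cite{M79,BMW}
\[
\bU=\lambda^{-1}u\Delta-\lambda\Delta^{-1}u,\qquad
\bV=\lambda^{-2}(u\Delta)^2+\lambda^{-1}a\Delta-\lambda\Delta^{-1}a
-\lambda^2(\Delta^{-1}u)^2 .
\]
For $\phi=0$ we write $\bU_0,\bV_0$ and $\Psi_0=\exp(-\bU_0x-\bV_0t)$.

\begin{Def}\label{dm}
Let $\Pi\subset\C\setminus\{0\}$ be a finite set, invariant under
$\lambda\mapsto\omega\lambda$ and $\lambda\mapsto\bar\lambda$, and disjoint from
$\Pi^{-1}$. A dressing matrix is a matrix $\Phi(\lambda)$, smooth in $(x,t)$ on
a connected domain and rational in $\lambda$, with at most simple poles on $\Pi$
and no other poles on the Riemann sphere, such that
\begin{gather}
\Phi(\lambda)^{-1}=\Phi(\lambda^{-1})^T,\qquad
Q\Phi(\omega^{-1}\lambda)Q^{-1}=\Phi(\lambda),\qquad
\overline{\Phi(\bar\lambda)}=\Phi(\lambda),\label{sym}\\
\Phi_x+\bU\Phi=\Phi\bU_0,\qquad \Phi_t+\bV\Phi=\Phi\bV_0.\label{dr}
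\end{gather}
The corresponding real $\phi$ is called a multi-soliton solution.
\end{Def}

The set $\Pi$ does not meet the unit circle, where $\bar\lambda=\lambda^{-1}$.
Expanding $\Phi\Phi^{-1}=\Phi^{-1}\Phi=1$ at $\mu\in\Pi^{-1}$ shows that the
residue of $\Phi^{-1}$ at $\mu$ has range $\ker\Phi(\mu)$. The solutions of
\cite{BMW} are those for which $\Pi^{-1}$ is generated by one point $\mu$. They
are kinks if $\mu^N\in\R$ and breathers otherwise, and their rank is
$\dim\ker\Phi(\mu)$.

\begin{Lem}\label{inside}
Every multi-soliton solution has a dressing matrix with all poles in
$|\lambda|<1$. A kink or breather of rank $r$ with parameter $\mu$, $|\mu|<1$, is
also one of rank $N-r$ with parameter $1/\mu$.
\end{Lem}
\begin{proof}
Let $k(\lambda)=\prod(\lambda-w)/(1-w\lambda)$, the product being over $w\in\Pi$
with $|w|>1$. This is a real function of $\lambda^N$ and
$k(\lambda)k(1/\lambda)=1$. Hence $k\Phi$ satisfies (\ref{sym}) and (\ref{dr}),
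and each such pole $w$ is replaced by $1/w$. In the second statement,
$(k\Phi)(1/\mu)$ is a nonzero multiple of the residue of $\Phi$ at $1/\mu$, which
has rank $r$ by (\ref{sym}).
\end{proof}

From now on we assume $|\mu|>1$.

\section{Gram determinants and multi-soliton solutions}\label{s3}

\subsection{Construction of the solutions}

Let $Z\subset\{|z|>1\}$ be a finite set invariant under $z\mapsto\omega z$ and
$z\mapsto\bar z$. By an orbit we now mean a set $O=\{\omega^kz\}$. Let $e_z$ be
the standard basis of $\C^Z$ and put
$(\sigma\alpha)_z=\overline{\alpha_{\bar z}}$.

\begin{Def}
A subspace $W\subset\C^Z$ is admissible if $\sigma W=W$ and
$W=\bigoplus_O(W\cap\C^O)$. It is reduced if, in addition, it contains none of
the vectors $e_z$.
\end{Def}

Enlarging $Z$ is not regarded as changing $W$. To $\alpha\in W$ we attach the
sequence
\begin{equation}\label{f}
f_l=\sum_{z\in Z}\alpha_z\,z^{-l}e^{\xi(z)},\qquad
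\xi(z)=(z-z^{-1})x+(z^2-z^{-2})t,\qquad l\in\Z.
\end{equation}
These sequences form a space $\cW$. For a basis $f^a$ coming from a basis of $W$
we define
\begin{equation}\label{tau}
\tau_j=\det\Big(\sum_{l>j}f^a_l\,\overline{f^b_l}\Big)_{a,b},\qquad
\phi_W^{(j)}=\frac12\ln\frac{\tau_{j-1}\tau_{j+1}}{\tau_j^2},
\end{equation}
with $\tau_j=1$ if $W=0$. Let $P_I$, $I\subset Z$, be the Pl\"ucker coordinates
of $W$, and put $P_I(x,t)=P_I\exp\sum_{z\in I}\xi(z)$. These are the coordinates
of the admissible subspace $e^\xi W$. By the Cauchy--Binet formula,
\begin{equation}\label{CB}
\tau_j=\sum_{I,J}P_I(x,t)\overline{P_J(x,t)}\,\det C^{(j)}_{I,J},\qquad
C^{(j)}_{zw}=\frac{(z\bar w)^{-j}}{z\bar w-1}.
\end{equation}
The matrix $C^{(j)}$ is the Gram matrix of the independent sequences
$(z^{-l})_{l>j}$. Therefore $\tau_j$ is a positive definite Hermitian form in the
vector $P(x,t)$.

The proof below is a lattice form of the binary Darboux transformation
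\cite{MS}.

\begin{Pro}\label{gram}
Let $W$ be admissible.

{\rm(i)} $\phi_W$ is a real analytic solution of (\ref{vol}) on $\R^2$, bounded
with all its derivatives. If $W'\subset\C^Z$ is admissible of the same dimension,
with Pl\"ucker vector $P'$, then
\begin{equation}\label{lip}
|\phi_W-\phi_{W'}|\le C\,\|P(x,t)-P'(x,t)\|\,/\,\|P(x,t)\|,
\end{equation}
where $C$ depends only on $Z$. A bound of the same form holds for each
derivative.

{\rm(ii)} $\phi_W$ has a dressing matrix $\Phi_W$ with $\Pi=Z^{-1}$, which is
bounded in $(x,t)$ for each $\lambda\notin\Pi$. For $1<|\lambda|<\infty$ we have
$\Phi_W(\lambda)\bn=0$ if and only if $(\lambda^{-l}n_l)\in\cW$.
\end{Pro}
\begin{proof}
Choose a $\sigma$-invariant basis of $W$. The $f^a$ are then real, and we
collect them in a column $f$. Put
\[
G_j=\sum_{l>j}f_lf_l^T,\qquad
c_j=(1+f_j^TG_j^{-1}f_j)^{1/2}=(\tau_{j-1}/\tau_j)^{1/2},
\]
so that $u_j=\exp\phi_W^{(j)}=c_j/c_{j+1}$. Define sequences $v_j$ by
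\[
v_j(l)=0\ \ (l<j),\qquad v_j(j)=c_j^{-1},\qquad
v_j(l)=-c_j^{-1}f_j^TG_j^{-1}f_l\ \ (l>j).
\]
With $\langle g,g'\rangle=\sum_lg_lg'_l$ we have $\langle v_j,f^a\rangle=0$ and
$\langle v_j,v_j\rangle=1$. The first relation also gives
$\langle v_j,v_k\rangle=0$ for $k>j$.

Suppose that $g$ is square summable at $+\infty$ and $\langle v_k,g\rangle=0$ for
all $k\ge j$. Put $b_k=G_k^{-1}\sum_{l>k}f_lg_l$. The assumption says that
$g_k=f_k^Tb_k$. Hence $G_{k-1}b_{k-1}=G_kb_k+f_kg_k=G_{k-1}b_k$, so $b_k$ is
constant and $g$ agrees with an element of $\cW$ for $l\ge j$. Thus
$(v_k)_{k\ge j}$ is an orthonormal basis of the orthogonal complement $H_j$ of
$\cW$ in $\ell^2([j,\infty))$.

Let $(Sg)_l=g_{l+1}$. The commuting operators
\[
D_1=\partial_x+S-S^{-1},\qquad D_2=\partial_t+S^2-S^{-2}
\]
annihilate $f$, and their difference parts are skew-symmetric. It follows that
$D_iv_j\in H_{j-i}$ and that the matrices $\langle D_iv_j,v_k\rangle$ are
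skew-symmetric. Evaluating $D_iv_j$ at $l=j-i$ gives the outermost coefficients,
and so
\begin{equation}\label{Dv}
\begin{split}
D_1v_j&=u_{j-1}v_{j-1}-u_jv_{j+1},\\
D_2v_j&=u_{j-2}u_{j-1}v_{j-2}+a_{j-1}v_{j-1}-a_jv_{j+1}-u_ju_{j+1}v_{j+2}
\end{split}
\end{equation}
for some real $a_j$. The coefficients of $v_{j+1}$ and $v_{j+2}$ in
$[D_1,D_2]v_j=0$ give
\[
(u_j)_t=(a_j)_x+u_j(u_{j+1}^2-u_{j-1}^2),\qquad
(u_ju_{j+1})_x+u_ja_{j+1}-a_ju_{j+1}=0.
\]
These are the differential equations (\ref{vol}) with $\theta^{(j)}=a_j/u_j$.

On each summand $W\cap\C^O$ the shift $S^N$ acts as a constant. Hence
$\tau_{j+N}/\tau_j$ is constant and $v_{j+N}=S^{-N}v_j$. This gives periodicity
and $\sum\phi^{(j)}=0$. The second equation in (\ref{Dv}) at $l=j-1$ reads
$\theta^{(j-1)}=c_jv_j(j+1)-c_{j-2}v_{j-2}(j-1)$, and so $\sum\theta^{(j)}=0$.

By (\ref{CB}), $\phi_W^{(j)}$ is the value at $P(x,t)$ of a smooth function on a
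projective space, on which $\partial_x,\partial_t$ act as smooth vector fields.
Compactness gives the bounds in (i), because the quotient in (\ref{lip})
dominates the sine of the angle between the two lines.

For (ii), define
\[
(\Phi_W(\lambda)\bn)_j=\sum_{l\ge j}v_j(l)\lambda^{j-l}n_l .
\]
The series converges for $|\lambda|>1/\min|z|$. It sums to a rational function
whose only poles are simple and lie in $Z^{-1}$. Its coefficients depend
continuously on the point $e^\xi W$ of the compact set of admissible subspaces,
so they are bounded. The $(j,k)$ entry of $\Phi_W(\lambda)\Phi_W(1/\lambda)^T$ is
$\sum_{s\in\Z}\lambda^{j-k-sN}\langle v_j,v_{k+sN}\rangle$, so this product is the
identity. The other two relations (\ref{sym}) are immediate. If
$\bn=\Psi_0\bn_0$ with constant $\bn_0$, then $D_1,D_2$ annihilate
$(\lambda^{-l}n_l)$. Pairing (\ref{Dv}) with this sequence gives (\ref{dr}).
Finally, $\Phi_W(\lambda)\bn=0$ means that $(\lambda^{-l}n_l)$ is orthogonal to
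all $v_j$, and we have seen that it then belongs to $\cW$. The converse is clear.
\end{proof}

\subsection{Parametrisation of multi-soliton solutions}

\begin{Lem}\label{red}
Let $W$ be admissible, and put
\begin{equation}\label{bl}
Y=\{y:e_y\in W\},\qquad \beta(z)=\prod_{y\in Y}\frac{z-y}{z\bar y-1}.
\end{equation}
Then $W^{\rm red}=\{(\beta(z)\alpha_z):\alpha\in W\}$ is reduced and
$\phi_{W^{\rm red}}=\phi_W$.
\end{Lem}
\begin{proof}
We have $\bar Y=Y$, so $W^{\rm red}$ is admissible. It is obtained from $W$ by
deleting the summand $\C^Y$ and rescaling the other coordinates, so it is reduced.
For $y\in Y$, include $e_y$ in a basis of $W$ and take the Schur complement of the
corresponding diagonal entry in (\ref{tau}). The identity
\[
\frac1{z\bar w-1}-\frac{y\bar y-1}{(z\bar y-1)(y\bar w-1)}
=\frac{z-y}{z\bar y-1}\cdot\frac1{z\bar w-1}\cdot
\frac{\bar w-\bar y}{\bar wy-1}
\]
shows that $\tau_j$ is $|y^{-j}e^{\xi(y)}|^2/(|y|^2-1)$ times the determinant for
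the remaining vectors, multiplied by $(z-y)/(z\bar y-1)$. The prefactor cancels
in $\phi$. Repeat this for each $y\in Y$.
\end{proof}

\begin{The}\label{param}
The map $W\mapsto\phi_W$ is a bijection from reduced subspaces onto multi-soliton
solutions. A reduced $W$ is determined already by $\phi_W(\cdot,0)$.
\end{The}
\begin{proof}
Let $\Phi$ be a dressing matrix as in Lemma~\ref{inside}, and let $Z=\Pi^{-1}$.
For $\mu\in Z$ the vector $\Phi(\mu)\Psi_0\bn_0$ solves linear differential
equations in $x$ and $t$, so it vanishes everywhere if it vanishes at one point.
Hence $\ker\Phi(\mu)$ is the image under $\Psi_0$ of a constant space. The
sequences $(\mu^{-l}n_l)$ with $\bn\in\ker\Phi(\mu)$ are therefore of the form
(\ref{f}), with $\alpha$ supported on the orbit of $\mu$. By (\ref{sym}) they
depend only on this orbit, and together they define an admissible $W$. By
Proposition~\ref{gram}, $\ker\Phi_W(\mu)=\ker\Phi(\mu)$ for all $\mu\in Z$.

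The residues of $\Phi^{-1}$ and $\Phi_W^{-1}$ take values in these kernels. So
$K=\Phi_W\Phi^{-1}$ and $K^{-1}$ are regular for $1\le|\lambda|\le\infty$. Since
$K(\lambda)=K^{-1}(1/\lambda)^T$, the matrix $K$ has no poles and does not depend
on $\lambda$. By (\ref{sym}) it is diagonal with entries $\pm1$, and by
(\ref{dr}) it conjugates the two matrices $\bU$. The $u_j$ are positive, so
$\phi=\phi_W$. With Lemma~\ref{red} this proves surjectivity.

Now let $W,W'$ be reduced, with $\phi_W=\phi_{W'}$ at $t=0$. At $t=0$ the matrix
$K=\Phi_W^{-1}\Phi_{W'}$ satisfies $K_x=[K,\bU_0]$. For generic $\lambda$ it is
bounded in $x$, and the eigenvalues of $\bU_0$ have the pairwise distinct real
parts
\[
(|\lambda|^{-1}-|\lambda|)\cos(\arg\lambda-2\pi k/N),\qquad k=1,\dots,N.
\]
Hence $K$ is diagonal in the eigenbasis of $\Delta$. In particular
$K{\bf1}=k(\lambda){\bf1}$, where ${\bf1}=(1,\dots,1)^T$ and $k$ is rational.
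From (\ref{sym}) we get $k(\lambda)k(1/\lambda)=1$.

The vector $\Phi_W{\bf1}$ is regular for $1\le|\lambda|\le\infty$ and does not
vanish there. Indeed, $\Phi_W$ is invertible for $|\lambda|=1$, it equals
$\diag(c_j^{-1})$ at $\infty$, and a zero in between would mean $e_\lambda\in W$.
The same holds for $\Phi_{W'}{\bf1}=k\,\Phi_W{\bf1}$. So $k$ has neither zeros nor
poles for $|\lambda|\ge1$, and hence none at all. As $k(\infty)>0$, we get $k=1$.
The Taylor coefficients of $\Phi_W{\bf1}$ at $\infty$ are the numbers $v_j(l)$.
Thus $W$ and $W'$ have the same $v_j$, and $W=W'$.
\end{proof}

\subsection{The continuous limit}

It was shown in \cite{BMW} that (\ref{vol}) tends formally to the KP-I equation
\begin{equation}\label{kp}
\big(w_T-\tfrac23w_{XXX}-8ww_X\big)_X+2w_{YY}=0 .
\end{equation}
Fix $L>0$ and consider linearly independent finite sums
\[
F^a=\sum_kA_{ak}\exp\big(-kX+\i k^2Y-\tfrac83k^3T\big),\qquad \re k>0,\quad
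a=1,\dots,n,
\]
where the numbers $k$ occurring in any one $F^a$ are congruent modulo $2\pi\i/L$.
Then
\[
w=\partial_X^2\ln\cT,\qquad
\cT=\det\Big(\int_X^\infty F^a\overline{F^b}\,dX'\Big),
\]
is a lump chain solution of (\ref{kp}) with period $L$ in $X$. See
\cite[Section 2]{LGZZ}, where the variables are $(-X,Y,2T/3)$.

\begin{Pro}\label{limit}
Put $h=L/N$ and $z_k=\i e^{hk}$. Let $W_N$ be spanned by the vectors
$\sum_kA_{ak}e_{z_k}$ and their images under $\sigma$. Then, as $N\to\infty$,
\[
h^{-2}\phi_{W_N}^{(j)}(x,t)=w(X,Y,T)+O(h^2),\qquad
X=(j+\tfrac12)h+4ht,\quad Y=h^2x,\quad T=h^3t,
\]
uniformly for $(X,Y,T)$ in compact sets.
\end{Pro}
\begin{proof}
Each spanning vector is supported on one orbit, so $W_N$ is admissible. For large
$N$ the points $z_k,\bar z_k$ are all distinct. We have
\begin{gather*}
z_k^{-l}e^{\xi(z_k)}=\i^{-l}e^{2\i x}e^{-k(lh+4ht)+\Omega_k},\\
\Omega_k=\frac{2\i(\cosh hk-1)}{h^2}Y-\frac{2\sinh2hk-4hk}{h^3}T .
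\end{gather*}
Here $\Omega_k$ is even and analytic in $h$, and equals $\i k^2Y-\frac83k^3T$ at
$h=0$. Put $g_k=e^{-kX+\Omega_k}$. Summing geometric series, we find that $h$
times the Gram matrix in (\ref{tau}) is
\[
\begin{pmatrix}\Gamma&\epsilon hB\\ \bar\epsilon h\bar B&\bar\Gamma\end{pmatrix},
\qquad \epsilon=(-1)^{j+1}e^{4\i x},
\]
where
\[
\Gamma_{ab}=\sum_{k,k'}\frac{hA_{ak}\bar A_{bk'}g_k\bar g_{k'}}
{2\sinh\frac h2(k+\bar k')},\qquad
B_{ab}=\sum_{k,k'}\frac{A_{ak}A_{bk'}g_kg_{k'}}{2\cosh\frac h2(k+k')}.
\]
The determinant does not depend on the unimodular number $\epsilon$. Hence it is
an analytic function $\cT_h(X,Y,T)$ of all four variables, even in $h$, with
$\cT_0=\cT^2>0$. Finally, $2\phi^{(j)}$ is the central second difference of
$\ln\cT_h$ in $X$ with step $h$, which is $2h^2w+O(h^4)$.
\end{proof}

\section{Classification of solutions of arbitrary rank}\label{s4}

\subsection{Tropicalisation and behaviour at infinity}

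Arrange the numbers $|P_I(x,t)|$ in decreasing order, with repetitions, and let
$\varrho(x,t)\in[0,1]$ be the ratio of the second to the first (zero if there is
only one).

\begin{The}\label{ampl}
There is a constant $C$, depending only on $Z$, such that for all admissible
$W\subset\C^Z$ and all $(x,t)$
\[
C^{-1}\varrho(x,t)\le\max_j\max_{|y|\le1}|\phi_W^{(j)}(x+y,t)|\le C\varrho(x,t).
\]
\end{The}
\begin{proof}
Replacing $W$ by $e^\xi W$, we may take $x=t=0$. The two quantities to be compared
are continuous on the compact set of admissible subspaces. Both vanish exactly at
the coordinate subspaces: for the amplitude this follows from analyticity,
Lemma~\ref{red} and Theorem~\ref{param}. It remains to compare them near a
coordinate subspace $\C^I$, $I=\bar I$.

There $W$ has a basis $e_z+\sum_{w\notin I}\epsilon_{zw}e_w$, $z\in I$, with
$\epsilon_{\bar z\bar w}=\bar\epsilon_{zw}$ and with $\epsilon_{zw}=0$ unless
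$z^N=w^N$. For small $\epsilon$ we have $\varrho=\max|\epsilon_{zw}|$. Expanding
(\ref{CB}) gives
\[
\phi_W^{(j)}(y,0)=\sum_{z,w}\gamma_{zw}\epsilon_{zw}\,
(\zeta-2+\zeta^{-1})\,\zeta^je^{(1-\zeta)(w+1/z)y}+O(\varrho^2),\qquad
\zeta=\frac zw\ne1 .
\]
Here $\gamma_{zw}$ is the determinant of $C^{(0)}_{I,I}$ with row $z$ replaced by
row $w$, divided by $\det C^{(0)}_{I,I}$. It is a ratio of Cauchy determinants,
so it is nonzero. The numbers $\zeta$ and $w+1/z$ determine $(z,w)$ up to the
exchange $(z,w)\mapsto(1/w,1/z)$, which is excluded by $|z|,|w|>1$. The
exponential functions of $(j,y)$ in the sum are thus linearly independent, and
the norm of the sum is comparable to $\varrho$.
\end{proof}

The tropical graph of a breather was defined in \cite{BMW} as the corner locus of
the maximum of the functions $\ln|P_I(x,t)|$, formed from the summand of $W$ on
one orbit. Since the other summand is its conjugate, $-\ln\varrho$ is the gap
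between the two largest of these functions. Theorem~\ref{ampl} thus shows that
the breather is of order one along its graph, and that elsewhere this gap gives
its exact rate of decay, uniformly on the Grassmannian.

For a direction $e\in\R^2\setminus\{0\}$, call the value of $\re\xi(z)$ at
$(x,t)=e$ the weight of $z$. Put $\ell_I=\sum_{z\in I}\re\xi(z)$. Among the $I$
with $P_I\ne0$, let $\cB_e$ consist of those with maximal $\ell_I(e)$. Multiply
each coordinate by $\exp(s\cdot\mbox{weight})$ and let $s\to+\infty$. Then $W$
tends to an admissible subspace $W^e$, whose Pl\"ucker coordinates are $P_I$ for
$I\in\cB_e$ and zero otherwise. As an echelon basis shows, $W^e$ is spanned by
the heaviest parts of the vectors of $W$.

The set $\cB_e$ is constant on finitely many open sectors, which are separated by
\emph{critical rays}. The set for a critical ray contains those for the two
adjacent sectors. On an orbit of radius $\rho$ we have
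\begin{equation}\label{wt}
\re\xi(z)=(\rho-\rho^{-1})\,\kappa\,x+(\rho^2-\rho^{-2})(2\kappa^2-1)\,t,\qquad
\kappa=\cos\arg z .
\end{equation}
The space $W^e$ depends only on the order of the weights within each orbit. By
(\ref{wt}) this order is constant near $e=(\pm1,0)$, so no critical ray is
horizontal.

\begin{Pro}\label{res}
Fix one of the half-planes $\pm t\ge0$, and let $x=v_1t,\dots,x=v_kt$ be its
critical rays from left to right. Let $\phi_1,\dots,\phi_k$ be the solutions
$\phi_{W^e}$ for these rays, and $\psi_0,\dots,\psi_k$ those for the sectors. Then
for some $\varepsilon>0$, throughout the half-plane,
\begin{equation}\label{sum}
\phi_W=\psi_0+\sum_{i=1}^k(\phi_i-\psi_{i-1})+O(e^{-\varepsilon(|x|+|t|)}).
\end{equation}
Moreover, $\phi_i$ differs from $\psi_{i-1}$ for $x\le v_it$, and from $\psi_i$
for $x\ge v_it$, by $O(e^{-\varepsilon|x-v_it|})$. The same estimates hold for all
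derivatives.
\end{Pro}
\begin{proof}
Let $e$ lie on the $i$-th ray. For $I,J\in\cB_e$ the function $\ell_I-\ell_J$ is a
multiple of $x-v_it$. On either side of the line $x=v_it$, the largest of these
functions are those of the adjacent sector. So (\ref{lip}) gives the statement
about $\phi_i$.

Cut the half-plane into closed wedges, each containing exactly one critical ray,
in its interior. If $P_I\ne0$ and $I\notin\cB_e$, then $\ell_I$ is nowhere maximal
in the $i$-th wedge except at the origin. By homogeneity it is smaller than the
maximum by at least $\varepsilon(|x|+|t|)$. Thus (\ref{lip}) gives
$\phi_W-\phi_i=O(e^{-\varepsilon(|x|+|t|)})$ there. For $i'\ne i$, the quantity
$|x-v_{i'}t|$ is comparable to $|x|+|t|$ in this wedge. So in (\ref{sum}) we may
replace $\phi_{i'}$ by $\psi_{i'}$ for $i'<i$ and by $\psi_{i'-1}$ for $i'>i$, and
the sum telescopes to $\phi_i$. If $k=0$, the same estimate applies to the whole
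half-plane.
\end{proof}

\subsection{The type of a solution}

Let $O$ be the orbit of $\mu$ and put $\rho=|\mu|>1$. For a breather,
$W=V\oplus\sigma V$, where $V$ is a complex subspace of $E=\C^O$. For a kink, $W$
is the complexification of a real subspace $V$ of
$E=\{\alpha\in\C^O:\sigma\alpha=\alpha\}\cong\R^N$. In both cases the rank is
$r=\dim V$. The coordinate at $z=\mu\omega^{-k}$ is the coefficient $\alpha_k$ of
\cite{BMW}.

Let $\kappa_1<\dots<\kappa_m$ be the values of $\cos\arg z$ on $O$. They split $E$
into blocks $E_1\oplus\dots\oplus E_m$, of dimensions $d_1,\dots,d_m$:
\[
\begin{array}{ll}
\mbox{breathers:}&d=(1,\dots,1),\quad m=N;\\
\mbox{kinks, $N$ odd:}&d=(2,\dots,2,1)\ \mbox{if}\ \mu^N>0,\qquad
d=(1,2,\dots,2)\ \mbox{if}\ \mu^N<0;\\
\mbox{kinks, $N$ even:}&d=(1,2,\dots,2,1)\ \mbox{if}\ \mu^N>0,\qquad
d=(2,\dots,2)\ \mbox{if}\ \mu^N<0.
\end{array}
\]
The subspace is reduced exactly when $V$ contains no block. By Lemma~\ref{red}
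the other subspaces give no further solutions, and from now on rank refers to the
reduced subspace.

For a set $S$ of blocks, let $\rk S$ be the dimension of the projection of $V$ on
their sum. We write $[p,q]$ for the cyclic interval $p,p+1,\dots,q$ modulo $m$,
and use round brackets to omit end points.

\begin{Def}
The type of a kink or breather is the pair $(M,\delta)$, where $M_{pp}=0$ and
\[
M_{pq}=\rk[p,q)+\rk(p,q]-\rk[p,q]-\rk(p,q)\quad(p\ne q),\qquad
\delta_p=\dim(V\cap E_p).
\]
\end{Def}

We picture a type as a directed multigraph with $M_{pq}$ arrows from $p$ to $q$
and a mark at each vertex with $\delta_p=1$. For $p<q$ put
\begin{equation}\label{vel}
M^-_{pq}=M_{pq},\qquad M^+_{pq}=M_{qp},\qquad
v_{pq}=-2(\rho+\rho^{-1})(\kappa_p+\kappa_q).
\end{equation}

\begin{The}\label{class}
Fix $\mu$.

{\rm(a)} A pair $(M,\delta)$ with nonnegative integer entries and $M_{pp}=0$ is
the type of a solution if and only if, for all $p$,
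\begin{equation}\label{bal}
\sum_qM_{pq}=\sum_qM_{qp}\le d_p-\delta_p,\qquad \delta_p<d_p .
\end{equation}
The rank of the solution is $r=\sum_p\delta_p+\sum_{p>q}M_{pq}$.

{\rm(b)} The critical rays in $\pm t>0$ are the rays $x=v_{pq}t$ with
$M^\pm_{pq}>0$. On a ray $x=vt$, the space $V^e$ is a direct sum of subspaces
$V_{pq}\subset E_p\oplus E_q$, one for each pair with $v_{pq}=v$, and of subspaces
of the remaining blocks. In a sector, $V^e=\bigoplus V_p$ with $V_p\subset E_p$.
In the sector containing $e=(1,0)$ the dimensions $r_p=\dim V_p$ are
\[
r_p=\delta_p+\sum_{q<p}M_{pq}.
\]
On crossing $x=vt$ from right to left, $r_p$ increases and $r_q$ decreases by
$M^\pm_{pq}$, for each pair $p<q$ with $v_{pq}=v$.

{\rm(c)} Two solutions whose difference tends to zero as $|x|+|t|\to\infty$ have
the same type.
\end{The}
\begin{proof}
(a) Choose a basis of $E$ adapted to the blocks, in their order. Let
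$B_p\subset\{1,\dots,N\}$ be the indices of block $p$, and put $B_{p+m}=B_p+N$.
Take a matrix whose rows are a basis of $V$, extend its columns ${\bf c}_i$
periodically, and set
\[
F(i)=\min\{k\ge i:{\bf c}_i\in{\rm span}({\bf c}_{i+1},\dots,{\bf c}_k)\}.
\]
We use the following result, see \cite{Pos} and
\cite[Section 1.2 and Theorem 3.1]{KLS}. The map $F$ is a bijection of $\Z$ with
$F(i+N)=F(i)+N$ and $i\le F(i)\le i+N$, and every bijection with these properties
arises from a real matrix.

By the definition of $F$, the rank of ${\bf c}_i,\dots,{\bf c}_k$ is the number of
$l$ with $i\le l\le k<F(l)$. Put $m_{pq}=\#\{i\in B_p:F(i)\in B_q\}$. For $p<q<p+m$
the difference $\rk[p,q]-\rk(p,q]$ counts the $i\in B_p$ with $F(i)>\max B_q$, and
$\rk[p,q)-\rk(p,q)$ counts those with $F(i)>\max B_{q-1}$. Therefore
\[
M_{pq}=m_{pq}\quad(p<q),\qquad M_{pq}=m_{p,q+m}\quad(p>q).
\]
In the same way $\delta_p=r-\rk[p+1,p-1]=m_{p,p+m}$, and $r$ is the number of
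$i\in\{1,\dots,N\}$ with $F(i)>N$. This gives the formula for $r$. Counting the
elements of $B_p$ first as arguments and then as values of $F$, we see that both
sums in (\ref{bal}) equal $d_p-\delta_p-m_{pp}$. The condition $\delta_p<d_p$ says
that $V$ is reduced.

Conversely, assume (\ref{bal}). In $B_p$ set $F(i)=i+N$ for $\delta_p$ indices and
$F(i)=i$ for $d_p-\delta_p-\sum_qM_{pq}$ further indices. Match the remaining
indices bijectively with the tails of the arrows at $p$, and also with their
heads. For an arrow $p\to q$ with tail $i$ and head $k$, put $F(i)=k$ if $p<q$ and
$F(i)=k+N$ if $p>q$. The periodic extension of $F$ has the properties above, so it
comes from a subspace, which has type $(M,\delta)$.

(b) By (\ref{wt}), for $p<q$ the weight of block $q$ minus that of block $p$ is a
positive multiple of $x-v_{pq}t$. For $t\ne0$ the weight is quadratic in $\kappa$,
so at most two blocks share a weight. This gives the decomposition on a ray.

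Let $x=v_{pq}t$, and let $S$ be the set of blocks heavier than $p$ and $q$. The
weight is concave in $\kappa$ for $t<0$ and convex for $t>0$. Hence $S=(p,q)$ in
the first case and $S=(q,p)$ in the second. The space $V_{pq}$ is the projection
on $E_p\oplus E_q$ of the vectors of $V$ which vanish on $S$. Its dimension is
$\rk(S\cup\{p,q\})-\rk S$, and its projection $\pr_pV_{pq}$ on $E_p$ has dimension
$\rk(S\cup\{p\})-\rk S$, and similarly for $q$. Consequently
\begin{equation}\label{conn}
M^\pm_{pq}=\dim\pr_pV_{pq}+\dim\pr_qV_{pq}-\dim V_{pq}
=\dim\pr_pV_{pq}-\dim(V_{pq}\cap E_p).
\end{equation}
Just to the right of the ray, $q$ is heavier than $p$, so $V_q=\pr_qV_{pq}$ and
$V_p=V_{pq}\cap E_p$. Just to the left, $p$ and $q$ exchange roles. By
(\ref{conn}) the jump of the dimensions is as stated. If $M^\pm_{pq}=0$, then
$V_{pq}$ splits into its two projections and nothing changes across the ray. This
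identifies the critical rays. For $e=(1,0)$ the weight increases with $p$. So
$r_p=\rk[p,m]-\rk(p,m]$, which is the number of $i\in B_p$ with $F(i)>N$.

(c) Let $W,W'$ be the two subspaces and fix $e$. Along any line $(x_0,t_0)+se$ we
have $\phi_W-\phi_{W^e}\to0$ as $s\to+\infty$, by (\ref{lip}). The nonzero
Pl\"ucker coordinates of $W^e$ grow at the same rate along the line, so
$\phi_{W^e}$ is quasi-periodic in $s$. The same holds for $W'$. A quasi-periodic
function which tends to zero vanishes identically, and so
$\phi_{W^e}=\phi_{W'^e}$. By Theorem~\ref{param}, $W^e$ and $W'^e$ have the same
reduction.

Reduction deletes the blocks contained in $V^e$ and rescales the others. It
preserves the numbers $\dim\pr_pV^e-\dim(V^e\cap E_p)$, which determine $M$ by
(\ref{conn}). For $e=(1,0)$ and $d_p=2$ it also preserves the parity of $r_p$,
which then determines $\delta_p\in\{0,1\}$.
\end{proof}

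\subsection{Classification of kink solutions}

We first read Theorem~\ref{class}(b) in terms of waves. A line in a block with
$d_p=2$ gives the elementary periodic wave of \cite{BMW}, which we call wave $p$.
After reduction, the space $V^e$ of a sector is a direct sum of such lines, one
for each $p$ with $d_p=2$ and $r_p=1$. The sector solution is the nonlinear
superposition of these waves. By (\ref{CB}) it is a periodic function of their
phases $\operatorname{Im}\xi(z)$, and by Theorem~\ref{param} it vanishes only if
there are no waves.

Ascending arrows lie in $t<0$ and descending arrows in $t>0$. They are of three
kinds.
\begin{itemize}
\item A single arrow between $p$ and $q$, with $\max(d_p,d_q)=2$, is a front with
velocity $v_{pq}$. Each of the waves $p,q$ that exists is present on exactly one
side of it.
\item An arrow between two blocks of dimension one is a pulse at rest, since then
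$\kappa_p+\kappa_q=0$.
\item Across a double arrow, $r_p$ and $r_q$ jump between $0$ and $2$, and neither
wave is present on either side. This is a pulse with velocity $v_{pq}$, which
does not occur in rank one.
\end{itemize}

In the following examples the coefficient of $y^r$ is the number of types of rank
$r$. For $N=3$ the graph is empty or a $2$-cycle, with or without a mark, which
gives $1+2y+y^2$. For $N=4$ and $d=(1,2,1)$ there are six graphs coming from
permutations of three vertices, each with an optional mark, and one union of two
$2$-cycles. For $d=(2,2)$ there are the empty graph and the $2$-cycle, each with
two optional marks, and the double $2$-cycle. The two counts are
\[
(1+y)(1+4y+y^2)+y^2=1+5y+6y^2+y^3,\qquad (1+y)^3+y^2=1+3y+4y^2+y^3 .
\]
Thus for $N=4$ the eight rank one types of \cite{BMW} are joined by ten types of
rank two and two of rank three.

\begin{The}\label{kinks}
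For fixed $\mu$, the number of types of kinks of rank $r$ is the coefficient of
$y^r\prod_p(s_pw_p)^{d_p}$ in
\begin{equation}\label{gf}
\prod_{p<q}\frac1{(1-s_pw_q)(1-y\,s_qw_p)}\ \prod_p
\frac{1+(d_p-1)\,y\,s_pw_p}{1-s_pw_p}.
\end{equation}
If there are $a$ blocks of dimension one and $b$ of dimension two, then the total
number of types, including the zero solution, is
\[
\sum_{k=0}^b\binom bk\,4^{k-b}\sum_{i=0}^{b-k}\binom{b-k}{i}^2\,2^i\,i!\,
(N-k-2i)!\,,\qquad N=a+2b .
\]
\end{The}
\begin{proof}
Give an arrow $p\to q$ the weight $s_pw_q$, multiplied by $y$ if $p>q$. Give a
mark at $p$ the weight $ys_pw_p$, and each unit of slack in the first inequality
of (\ref{bal}) the weight $s_pw_p$. Then (\ref{gf}) is a restatement of
Theorem~\ref{class}(a).

At $y=1$ the product is $\prod_{p,q}(1-s_pw_q)^{-1}\prod_{d_p=2}(1+s_pw_p)$.
Choosing $k$ factors $s_pw_p$ from the second product leaves the number of
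nonnegative integer matrices with row and column sums $(1^{a+k},2^{b-k})$. This is
the squared Hall norm of the symmetric function $h_1^{a+k}h_2^{b-k}$
\cite[Chapter 7]{St}. Now $h_1=p_1$, $h_2=(p_1^2+p_2)/2$, and the power sums
$p_1^np_2^i$ are orthogonal with squared norms $n!\,2^i\,i!$. This gives the inner
sum with its prefactor $4^{k-b}$.
\end{proof}

A type of rank one is either a single mark, or a cycle with one descending arrow.
Such a cycle is determined by its set of at least two vertices. So there are
$b+2^m-m-1$ types, where $m$ is the number of blocks. This is $2^n-2$ for
$N=2n-1$. For $N=2n$ the two orbits give $2^{n+1}-3$ and $2^n-1$, whose sum is
$3\cdot2^n-4$. These are the numbers found in \cite{BMW}.

\subsection{Classification of breather solutions}

For $p<q$, a line spanned by $e_{z_p}+\gamma e_{z_q}$, $\gamma\ne0$, gives the
elementary breather of \cite{BMW}, with velocity $v_{pq}$. Here $z_p$ is the point
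of block $p$. We call it a $[p,q]$-breather. A direct sum of such lines with equal
velocities will be called their bound state.

\begin{The}\label{breathers}
For fixed $\mu$, the types of breathers are in bijection with the permutations
$\pi$ of $\{1,\dots,N\}$. The rank is the number of $p$ with $\pi(p)<p$, and the
number of types of rank $r$ is the Eulerian number
\[
\sum_{i=0}^r(-1)^i\binom{N+1}{i}(r+1-i)^N .
\]
Up to an error $O(e^{-\varepsilon(|x|+|t|)})$, the solution is
\begin{itemize}
\item for $t\le0$, a sum of $[p,\pi(p)]$-breathers, one for each $p<\pi(p)$;
\item for $t\ge0$, a sum of $[\pi(p),p]$-breathers, one for each $p>\pi(p)$.
\end{itemize}
In these sums, breathers of equal velocity are replaced by their bound state.
\end{The}
\begin{proof}
For $d_p=1$, conditions (\ref{bal}) say that $\delta=0$ and that $M$ is the
off-diagonal part of a permutation matrix. The formula for the rank is that of
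Theorem~\ref{class}(a), and permutations with $r$ anti-excedances are counted by
the Eulerian number \cite[Section 1.4]{St}. In every sector $V^e$ is a coordinate
subspace, so all $\psi_i$ in (\ref{sum}) vanish. On a critical ray, (\ref{conn})
shows that $V_{pq}$ is a coordinate subspace if $M^\pm_{pq}=0$, and is spanned by
a vector $e_{z_p}+\gamma_0e_{z_q}$ with $\gamma_0\ne0$ if $M^\pm_{pq}=1$. By
Lemma~\ref{red}, $\phi_i$ is the solution for the direct sum of the lines with
\begin{equation}\label{shift}
\gamma=\gamma_0\,\beta(z_q)/\beta(z_p),
\end{equation}
where $\beta$ is the product (\ref{bl}) for $W^e$. Now apply
Proposition~\ref{res}.
\end{proof}

The number $\gamma_0$ is, up to sign, a ratio of two Pl\"ucker coordinates which
are dominant on the ray. So (\ref{shift}) gives the position and phase of every
asymptotic breather. For $r=1$ the theorem gives $2^N-N-1$ types, in each of which
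all incoming breathers fuse into one. For $N=5$ there are $26$, $66$, $26$ and $1$
types of ranks $1$ to $4$. A generic point of ${\rm Gr}(r,N)$ has
$\pi(p)\equiv p+r$ modulo $N$, and turns $N-r$ breathers into $r$.

\begin{Rem}
In higher rank even the complete asymptotic data need not determine the solution.
Let $N=4$, $r=2$, and let all Pl\"ucker coordinates of $V$ be nonzero. Only
$P_{12},P_{23},P_{34},P_{14}$ are ever dominant at infinity. Once they are fixed,
the relation $P_{13}P_{24}=P_{12}P_{34}+P_{14}P_{23}$ leaves, generically, one
free complex parameter. The resulting solutions are distinct by
Theorem~\ref{param}, and by (\ref{sum}) any two of them differ by
$O(e^{-\varepsilon(|x|+|t|)})$.
\end{Rem}

\subsection{Multi-soliton solutions}

By Theorem~\ref{param}, a multi-soliton solution corresponds to a unique direct
sum $W=\bigoplus_sW_s$ of nonzero reduced kink and breather subspaces with
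distinct sets $\{\mu_s^N,\bar\mu_s^N\}$.

\begin{Pro}
For given $\mu_s$, every list of nonzero types of the $W_s$ occurs, and the list
is determined by the behaviour of $\phi_W$ at infinity. The critical rays of $W$
are those of all the $W_s$, and each sector carries the waves of all the $W_s$. If
all $W_s$ are breathers, then in each half-plane $\phi_W$ is the sum of all the
breathers listed in Theorem~\ref{breathers}, with the same error and the same
convention on equal velocities. Their parameters are given by (\ref{shift}), where
$\beta$ is now formed from the whole of $W^e$.
\end{Pro}
\begin{proof}
The summands can be chosen independently. They have disjoint supports, so
$W^e=\bigoplus_sW_s^e$. Reduction again only deletes blocks and rescales the
others. Hence the proofs of Theorem~\ref{class}(b),(c) and
Theorem~\ref{breathers} apply to each summand, and Proposition~\ref{res} applies
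to $W$.
\end{proof}

\section{Conclusion}

We have parametrised, without repetition, all solutions of (\ref{vol}) obtained
from zero by dressing with simple poles, and classified them by their structure at
infinity. The decomposition of the Grassmannian anticipated in \cite{BMW} is given
by the ranks of cyclic intervals of blocks, ordered by $\cos\arg z$. For breathers
it is the positroid stratification. For kinks the blocks of dimension two lead to
marked multigraphs, which record fronts, pulses and interfering waves.
Proposition~\ref{limit} solves the approximation problem of \cite{BMW} for
periodic lump chains of any rank.

Some questions remain. Theorem~\ref{ampl} locates a solution at all times, but we
have not enumerated the shapes of the bounded part of the tropical graph. We have
not treated dressing matrices with multiple poles, whose Pl\"ucker coordinates
contain polynomial factors. Finally, our estimates concern exact solutions and say
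nothing about their stability under general perturbations.

\end{document}
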